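# Exponential genus problems in relatively hyperbolic groups and one-relator products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan showed that decidability of systems of quadratic exponential equations passes from groups $A$ and $B$ to the one-relator product $(A*B)/N(r^m)$, provided that $m\ge6$ and $r$ is not of a certain exceptional form. We prove this for every $m\ge4$ and every $r$, and show that it fails for $m\le2$. To do so we prove the corresponding theorem for all relatively hyperbolic groups, and find a suitable relatively hyperbolic structure on every one-relator product with $m\ge4$.

## 1. Introduction

An exponential equation over a group is one whose coefficients contain powers with unknown integer exponents. Comerford and Edmunds [CE] gave an algorithm for quadratic equations of this kind over free groups. Duncan [D] took up the question for one-relator products
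$$G=(A*B)/N(r^m).$$
Here and throughout, $r$ is cyclically reduced, of length $\ell\ge2$, and not a proper power. His main theorem says that solvability of the exponential genus problem passes from $(A,B)$ to $G$ if $m\ge6$ and $r$ is not conjugate to a word $aUbU^{-1}$ with $a,b$ letters and $a^2=1$.

Duncan expected the conclusion under each of the conditions that he and Howie had used for equations without exponents [DH1, DH3]:

- $m\ge5$, apart from two exceptional types;
- $m\ge4$, with no letter of $r$ of order two;
- $m\ge2$, with locally indicable factors.

For arbitrary $r$ and $m\ge4$, Howie [H] had proved the Freiheitssatz and solved the word problem.

Parts of the problem have been treated for hyperbolic and relatively hyperbolic groups. Quadratic equations without exponents are solved in hyperbolic groups in [Ol, GL]. Bumagin [Bu] reduced the conjugacy problem to the peripheral subgroups. Dahmani [Da] treated general equations in torsion-free groups, assuming decidability of general systems in the peripheral subgroups. Equations with unknown exponents but no group variables were treated by Lohrey [L] in hyperbolic groups, and reduced to the peripheral subgroups by Bier and Bogopolski [BB].

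In this paper we prove Duncan's theorem for all $m\ge4$, with no restriction on $r$ and with his hypothesis on the factors unchanged (Theorem 3.1). We also prove it for every relatively hyperbolic group (Theorem 3.2). Together these cover all three conditions above. The theorem fails for $m=1$ and $m=2$, even with finite cyclic factors (Example 3.5).

Section 2 contains the definitions. In Section 3 we state the main theorem and deduce it from Theorem 3.2 and a structure theorem, Theorem 3.3. Theorem 3.2 is proved in Section 4. Sections 5 to 7 study how the axes of conjugates of $r$ meet in the Bass–Serre tree. Sections 8 and 9 turn this into an isoperimetric inequality, which proves Theorem 3.3.

We do not settle the case $m=3$ for arbitrary factors. In all our decision problems the groups are fixed and the equations are the input.

## 2. Quadratic exponential equations

Groups are recursively presented, but need not be finitely generated. An *exponential word* over a group is a product of constants and *powers* $u^\lambda$, where $u$ is a constant and $\lambda$ is an integer parameter. An *equation of type* $(h,n,t,p)$, with $n\ge1$, is an expression
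$$E:\qquad\prod_{i=1}^n x_i^{-1}z_ix_i\prod_{i=1}^t[x_{n+i},x_{n+t+i}]\prod_{i=1}^p x_{n+2t+i}^2=1,$$
in which the exponential words $z_i$ contain at most $h$ powers in all, each with its own parameter. Its *exponent set* $S(E)$ consists of the parameter values for which it has a solution.

A *system* consists of finitely many equations in disjoint sets of variables, possibly over different groups, together with a condition of Presburger arithmetic on their parameters and possibly on further parameters. Its exponent set is defined in the same way. By quantifier elimination, the condition is a finite disjunction of the linear parameter systems of [D]. An exponential letter of [D] is a power followed by a constant, so the two formulations are equivalent.

A family of equations is *subordinate* to $(h,n,t,p)$ if it contains at most $h$ powers in all, and the type $(h',n',t',p')$ of each member satisfies
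$$2t'+p'\le2t+p,\qquad n'+2t'+p'\le n+2t+p.\tag{2.1}$$

We call a group *tame* if a Presburger formula for $S(E)$ can be computed from any equation $E$ over it. Finitely generated virtually abelian groups are tame: in coordinates, multiplication and each map $\lambda\mapsto u^\lambda$ are Presburger definable.

## 3. Decision problems

Let $\tau$ be a finite list of types and $\mathcal F$ a collection of groups. The *$\mathcal{GE}(\tau)$-problem* in $\mathcal F$ is to decide the solvability of systems over $\mathcal F$ that consist of one family subordinate to each entry of $\tau$.

Equations without powers can be tested one at a time. So solvability of this problem is exactly Duncan's hypothesis, and conclusion, that the exponential genus problem is solvable at every member of his set $\mathcal N(\mathbf h,\mathbf n,\mathbf t,\mathbf p)$. It implies solvability of the word problem, so a solution that exists can be found by enumeration.

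**Theorem 3.1.** *Let $G=(A*B)/N(r^m)$ with $m\ge4$. If the $\mathcal{GE}(\tau)$-problem is solvable in a collection $\mathcal F$ containing $A$ and $B$, then it is solvable in $\mathcal F\cup\{G\}$.*

This follows from the next two results. Relative hyperbolicity is meant in the sense of Osin [O1].

**Theorem 3.2.** *Let $G$ be hyperbolic relative to subgroups $H_1,\dots,H_k$ with solvable word problem. There is an algorithm which, given an equation $E$ over $G$, writes $S(E)$ as a finite union of exponent sets of systems over the $H_i$, each subordinate to the type of $E$.*

In particular, solvability of the $\mathcal{GE}(\tau)$-problem passes from the $H_i$ to $G$, and so does tameness. Thus hyperbolic groups are tame.

**Theorem 3.3.** *For $m\ge4$, the group $(A*B)/N(r^m)$ is hyperbolic relative to $A$, $B$ and finitely many finitely generated tame subgroups. Each of the latter is virtually abelian, or hyperbolic, or, when $m=4$, one of the groups*
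$$G_n=\langle x,y\mid x^4,\ y^2,\ (xy(x^2y)^{n-1})^4\rangle,\qquad n\ge2.$$

*Proof of Theorem 3.1.* Apply Theorem 3.2, with the peripheral subgroups of Theorem 3.3, to each equation over $G$ in the given system. Replace the resulting equations over tame groups by Presburger conditions. Subordination is transitive, so finitely many instances of the $\mathcal{GE}(\tau)$-problem in $\mathcal F$ remain. ∎

The reduction does not depend on $\tau$, so solvability of all systems is inherited too. Theorem 3.2 applies to free products, so any finite number of factors may be allowed.

**Corollary 3.4.** *If $A$ and $B$ are left-orderable, then the conclusion of Theorem 3.1 holds for all $m\ge2$.*

*Proof.* The group $G$ is hyperbolic relative to $A$ and $B$, by [DH1] for locally indicable factors and by [GMW] for left-orderable ones. Apply Theorem 3.2. ∎

**Example 3.5.** Let $G=\langle x,y\mid x^6,y^2,(xyxyx^{-1}y)^2\rangle$. The elements $a=x$ and $c=yx^{-1}y$ generate the subgroup of index two
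$$G^\circ=\langle a,c\mid a^6,\ c^6,\ aca=cac\rangle,$$
which is itself a one-relator product with $m=1$.

Put $p=ca^{-1}$ and $q=a^{-1}pa$. The braid relation says that $a^{-1}qa=qp^{-1}$. The sixth power of the automorphism $p\mapsto q$, $q\mapsto qp^{-1}$ of the free group is conjugation by $qp^{-1}q^{-1}p$. Hence $G^\circ$ is a semidirect product of the integral Heisenberg group $\langle p,q\rangle$ with a cyclic group of order six.

It follows that $p^{-\lambda}q^{-\mu}p^\lambda q^\mu[p,q]^{-\nu}=1$ if and only if $\nu=\lambda\mu$. As in [KLZ], systems of such equations encode Hilbert's tenth problem, and by Matiyasevich's theorem a fixed number of them suffices. So for some $\tau$ the $\mathcal{GE}(\tau)$-problem is unsolvable in $G$ and in $G^\circ$, although their factors are finite.

## 4. Diagrams and corridors

In this section we prove Theorem 3.2. Let $X\ni1$ be a finite relative generating set. Let $\Gamma$ be the Cayley graph of $G$ on $X\sqcup H_1\sqcup\dots\sqcup H_k$, with word length $|\cdot|$. Two $H_i$-edges are *connected* if they lie in the same left coset of $H_i$. We use the following results of Osin [O1]; see also [O2, §2].

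- The graph $\Gamma$ is hyperbolic.
- An element $u$ of infinite order that is not conjugate into any $H_i$ is *loxodromic*: $|u^j|$ grows linearly.
- There are finite sets $\Omega_i\subseteq H_i$ and a constant $C$ with the following property. If an $H_i$-edge of a closed path of length $L$ is connected to no other edge of the path, its label is a product of at most $CL$ elements of $\Omega_i$.

The word problem of $G$ is solvable, since van Kampen diagrams with linearly many relator cells can be listed and checked in the $H_i$.

Below, a number is *bounded* if a bound can be computed from the given data. An element is *controlled* if it lies in a finite set that can be so computed.

**Lemma 4.1.** *In a closed path of bounded length, an $H_i$-edge has controlled label if all the other edges connected to it do.*

*Proof.* Each subpath between consecutive edges of this connected class can be closed up by one $H_i$-edge, to which Osin's estimate applies. ∎

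Distinct edges of a geodesic are never connected. So the letters of a geodesic word for a given element are controlled, and $|\cdot|$ is computable.

Given $u$, search for a trivial power of $u$, for a conjugate of $u$ in some $H_i$, and for $j$ with $|u^{2j}|>|u^j|+2\delta$. Here $\delta$ is an integer four-point hyperbolicity constant. The last inequality implies $|u^{ij}|\ge|i|$, and it holds for some $j$ if $u$ is loxodromic. We can therefore classify $u$, and compute quasigeodesic constants for its powers in the loxodromic case.

The next lemma is an effective form of an argument in [O2, §3].

**Lemma 4.2.** *Let two quasigeodesics, with bounded constants and controlled edge labels, have their initial points a bounded distance apart, and likewise their terminal points. If they are longer than a computable constant, the element joining their initial points is controlled.*

*Proof.* Join the initial points by a geodesic. Join the paths by a second geodesic of bounded length, a bounded distance further on, but at distance greater than one from the first. Apply Lemma 4.1 to the edges of the first geodesic in the resulting quadrilateral. ∎

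**Lemma 4.3.** *For loxodromic $u,v$ and given $a,b$, the set $S=\{(\kappa,\kappa'):au^\kappa bv^{\kappa'}=1\}$ is effectively Presburger.*

*Proof.* The set is empty or a coset of $Z=\{(i,j):u^ibv^j=b\}$, which projects injectively to the first coordinate.

Suppose there is a solution with $|\kappa|$ large. For each $i$ between $0$ and $\kappa$, not too close to $\kappa$, Lemma 4.2 gives $j$ such that $u^ibv^j$ is controlled. Two of these elements coincide within a bounded range, so $Z$ has a bounded non-zero element.

The same applies with $a=b^{-1}$. Hence $Z$ has a bounded generator, and $S$ is empty or has a bounded element. These can be found by search. ∎

The following lemma is of the kind used in [Bu].

**Lemma 4.4.** *Conjugate elements of bounded length are conjugate by an element of bounded length.*

*Proof.* Let $c$ be shortest with $c^{-1}gc=g'$, and let $\gamma$ be a geodesic from $1$ to $c$ with vertices $c_j$. The elements $g_j=c_j^{-1}gc_j$ are distinct by minimality, and have bounded length by hyperbolicity.

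If the $j$th edge of $\gamma$ is connected to the $j'$th edge of $g\gamma$, then $j=j'$, since otherwise $gc$ or $g^{-1}c$ is shorter than $c$. Call such an index $j$ *paired*. Consider only indices far from the ends of $\gamma$.

An unpaired edge has controlled label, by Lemma 4.1 applied to a sufficiently long quadrilateral around it. So by Lemma 4.2 there is a bounded $D$ such that $g_j$ is controlled whenever the next $D$ indices are unpaired.

If $j<j'\le j+D$ are both paired, then $g_j$ and $g_{j'}$ are single letters. In the quadrilateral between them the edge $g_j$ is connected to no other edge, so again $g_j$ is controlled.

Thus controlled elements $g_j$ occur with bounded gaps. They are distinct, so $|c|$ is bounded. ∎

*Proof of Theorem 3.2.* Split the exponents of elements of finite order into residue classes, and absorb conjugators into the constants. We may then assume that the base of each power is loxodromic or lies in some $H_i$.

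Let $\Sigma$ be the surface of $E$, with $n$ boundary components, $t$ handles and $p$ cross-caps. A *diagram* is a cell decomposition of $\Sigma$ with edges labelled in $G$, such that each face reads $1$ and the boundary components read the $z_i(\lambda)$. The boundary is coherently oriented if $p=0$. A diagram exists if and only if $\lambda\in S(E)$.

Fix $\lambda\in S(E)$. We use edges labelled by single letters. Loxodromic powers are written out in full, and a power in $H_i$ occupies one edge. A *chord* is a new path across a face, labelled geodesically, or a single edge labelled $1$.

*Step 1: cutting to a disc.* We use a surgery in the manner of Ol'shanskii [Ol]. Take a diagram with one face and the fewest interior edges. It has no vertex of valence one, so by Euler's formula the interior edges form boundedly many arcs. Each arc is geodesic or a single edge.

The face gives a polygon in $\Gamma$ with boundedly many quasigeodesic sides. So for some bounded $K\ge1$, each vertex of a side is within $K$ of a vertex of another side.

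Let $e$ be an arc of length greater than $2K+2$, giving the sides $e^+$ and $e^-$. Let $x\in e^+$ be further than $K$ from both ends, and insert a chord of length at most $K$ from $x$ to a vertex $y$ of another side. A subarc of $e$ separating the two new faces could be deleted. By minimality, any such subarc has length at most $K$.

It follows that $y$ is interior to $e^-$, since otherwise one of the two parts of $e$ on either side of $x$ separates the faces. Also the face does not read $eWeW'$, since then both end subarcs of $e$ cut off by $x$ and $y$ separate the faces, and one of them ends at $x$.

So the face reads $eWe^{-1}W'$. The subarc between $x$ and $y$ then separates the faces, and has length at most $K$. Taking $x$ at distance $K+1$ from each end in turn gives $|W|,|W'|\le4K+2$. The arc $e$ is a shortest conjugator between $W$ and $W'^{-1}$, so its length is bounded by Lemma 4.4.

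The face now has boundedly many *blocks*, meaning subpaths of loxodromic powers, and boundedly many other edges.

*Step 2: reducing to two blocks.* We cut as in [L]. Suppose that a face has $b\ge3$ blocks, numbered cyclically. Every vertex of block $2$ is a bounded distance from another block.

If some vertex is close to a block other than $1$ and $3$, one bounded chord gives two faces with fewer than $b$ blocks. Otherwise some vertex is close to both blocks $1$ and $3$. Two bounded chords then give faces with $2$, $2$ and $b-1$ blocks. By induction, every face may be assumed to have at most two blocks.

*Step 3: corridors.* A face with at most one block has bounded perimeter. A face with two blocks either has bounded perimeter or, by Lemma 4.2, can be cut into two faces of bounded perimeter and a *corridor*. A corridor is a face reading $au^\kappa bv^{\kappa'}$, with $a,b$ controlled and written as fixed words.

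*Step 4: peripheral faces.* Cut off each boundary edge carrying a power in $H_i$ by a parallel interior $H_i$-edge, and call the resulting bigon *peripheral*. Call the interior $H_i$-edges not on corridors *free*. The other edges outside the powers have controlled labels, and we call them *constant*. The same term applies to letters of blocks outside corridors.

Suppose that a non-peripheral face contains a free edge $e$. If $e$ is connected to no other free edge in the boundary path of that face, its label is controlled by Lemma 4.1, and we declare it constant. Otherwise the face reads $eWe'W'$, with $e'$ free and $W,W'\in H_i$. Insert two free edges parallel to $W$ and $W'$. These cut out a quadrilateral over $H_i$, which we call peripheral, and leave two faces each with fewer free edges.

After boundedly many steps, each face is a corridor, is peripheral, or has only constant edges.

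*Step 5: the systems.* Erase the labels of the free edges, the values of the peripheral exponents, and the exponents $\kappa,\kappa'$ of the corridors. What remains belongs to a computable finite list of patterns. Discard the patterns in which a constant face does not read $1$.

In a pattern, the corridors impose Presburger conditions by Lemma 4.3. Each loxodromic exponent is a constant plus a signed sum of corridor exponents.

Glue the peripheral faces along the free edges. This gives compact surfaces whose boundaries read exponential words over the $H_i$. The free edges of such a surface $S$ can be labelled if and only if the corresponding quadratic equation over $H_i$ is solvable. Each power occurs at most once in these equations.

Every $\lambda\in S(E)$ satisfies the conditions of some pattern. Conversely, any solution of these conditions gives a diagram.

It remains to arrange (2.1). Shrink $S$ into the interior of $\Sigma$. If a complementary component is a disc, its boundary label is constant. In any diagram this label is trivial in $G$, and hence in $H_i$. Discard the pattern if the label is non-trivial, and otherwise cap off that boundary component. This does not affect solvability.

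The resulting subsurface has no disc in its complement, so its Euler characteristic is at least $\chi(\Sigma)$. Its Euler genus is at most that of $\Sigma$. These are the inequalities (2.1). ∎

## 5. Overlaps

From now on $H=A*B$, $m\ge4$, $N=N(r^m)$ and $G=H/N$. We use the following theorem of Howie [H, I and II].

**(H)** *The groups $A$ and $B$ embed in $G$, and $r$ has order $m$ in $G$.*

Let $T$ be the Bass–Serre tree of $H$. The group $H$ acts freely and transitively on its edges. A directed reduced path reads a non-trivial letter at each interior vertex, and is determined by these letters and one of its edges.

We number the vertices of a line by $\mathbb Z$, and write $w(d)$ for the letter at $d$. Subwords on open and closed intervals are written $w(i,j)$ and $w[i,j]$. A *palindrome* is a word identical to its inverse.

An *axis* is a directed line reading $\cdots rrr\cdots$. Its edges have well-defined positions modulo $\ell$. If two distinct lines carrying axes share an edge, their intersection is an *overlap*. Its length is at most $\ell$, since $\ell$ consecutive letters determine an $\ell$-periodic word. An overlap is *parallel* or *opposite* according to the directions of the axes.

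**Parallel overlaps.** Let the overlap be $[-s,0]$, and put $u=\ell-s$. Modulo $\ell$, the two words agree outside the *window* $[0,u]$ and differ at its ends. They have the same letters with multiplicity, so $u>0$.

We use the extremal words familiar from the study of unique subwords; compare [DH2]. Order the letters. The $\ell$ infinite words read forwards from the edges of an axis are distinct. Call an edge *top* or *bottom* if its word is lexicographically greatest or least.

Along a parallel overlap, the comparison between the two axes is decided by the letters at its forward end. One axis is therefore *higher* along the whole overlap. Consequently:

**(5.1)** *Modulo $\ell$, the window contains the bottom edge of the higher axis and the top edge of the lower. In particular, a parallel overlap contains at most one of the top and bottom edges of either axis.*

For the rest of this section assume that $r$ is not conjugate to $r^{-1}$.

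**Opposite overlaps.** An opposite overlap defines a reflection of the circle of positions. The positions at which this reflection fails to invert letters form a set invariant under it. The two arcs of positions occupied by the overlap are gaps in this set, so they are equal or share no edge.

If they are equal, we call the overlap *palindromic*. The unique element of $H$ reversing it is then an involution that interchanges the two axes. Otherwise the overlap has length at most $\ell/2$. In particular, every overlap of length $\ell$ is palindromic.

**Tripods.** A *tripod* consists of three edges at a vertex $o$, and three axes $L_0,L_1,L_2$, one through each pair of these edges. Its *legs* are
$$X=L_0\cap L_1,\qquad Y=L_0\cap L_2,\qquad Z=L_1\cap L_2,$$
of lengths $s_1,s_2,s_3$. Put $u_i=\ell-s_i$. The number of parallel legs is zero or two.

Put $o$ at $0$ on each line. Read $L_0$ from $X$ to $Y$, $L_1$ from $X$ to $Z$, and $L_2$ from $Z$ to $Y$, obtaining words $w,w_1,w_2$. Then $w(0)=w_1(0)w_2(0)$, and
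$$w=w_1\text{ on }(u_1,\ell),\qquad w=w_2\text{ on }(0,s_2),\qquad w_1(d)=w_2(-d)^{-1}\text{ on }(0,s_3).$$
Each identity fails at both ends of its interval.

If $Z$ is palindromic, write $v=w_1$ and $u=u_3$. Then $w_2(d)=v(d-u)$, so
$$w(d)=v(d-u)\quad(0<d<s_2),\qquad w(d)=v(d)\quad(u_1<d<\ell).\tag{5.2}$$

Call a tripod *extremal* if $s_1+s_2+s_3=2\ell$.

**Proposition 5.1.** *A tripod satisfies $s_1+s_2+s_3\le2\ell$, unless all its legs have length $\ell$ and $r$ is conjugate to $xP$, with $x$ a letter of order three and $P$ a palindrome. An extremal tripod with no leg of length $\ell$ is of one of two kinds.*

I. *All three legs are palindromic.*

II. *Two legs are parallel. The third is palindromic and, for every order on the letters, contains a top and a bottom edge of each of its axes.*

Tripods of kind I correspond to the fourth powers that are commutators in [CER].

*Proof.* First suppose that all legs are opposite. If at most one is palindromic, the sum is at most $\ell+\ell/2+\ell/2$.

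Otherwise let $X$ and $Y$ be palindromic. Then $w_1(d)=w(-s_1-d)^{-1}$ and $w_2(d)=w(s_2-d)^{-1}$. The identity along $Z$ becomes
$$w(-s_1-d)^{-1}=w(s_2+d).$$
It fails at $d=0$, and hence also at $d=2\ell-s_1-s_2$. This proves the bound unless $s_1=s_2=\ell$. In the case of equality, $Z$ occupies the same arc of positions on both axes, so is palindromic. If $s_1=s_2=\ell$, then $s_3=\ell$ and $w_1(0)=w_2(0)=w(0)^{-1}$, so $w(0)^3=1$. This is the stated exception.

Now suppose that $X$ and $Y$ are parallel, with all three words read in the direction of their axes, and that $s_3\ge u_1+u_2$. The windows $[0,u_1]$ and $[-u_2,0]$ share no edge modulo $\ell$. By (5.1), after reversing the order if necessary, $L_1<L_0<L_2$. Thus:

**(5.3)** *The interval $[0,u_1]$ contains a bottom edge of $L_0$ and a top edge of $L_1$. The interval $[-u_2,0]$ contains a top edge of $L_0$ and a bottom edge of $L_2$.*

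On $L_0$ we see that a bottom edge follows a top edge at distance less than $u_1+u_2$. On $L_1$, the leg $Z$ contains a top edge and the next $u_2$ edges. On $L_2$, it contains a bottom edge and the preceding $u_1$ edges. Its two arcs of positions therefore share an edge. So $Z$ is palindromic and contains both a top and a bottom edge.

We must show that $s_2\le u_1+u$. Suppose instead that $s_2>u_1+u$. If $u=0$, then (5.2) gives $w(u_1)=v(u_1)$, which is false. So $u>0$.

Call a residue $d$ a *break* of a word if its letters at $d$ and $d+u$ differ. The words $v$ and $w$ are shifts of each other, so have equally many breaks. By (5.2):

- the breaks of $w$ in $(0,u_1]$ correspond to those of $v$ in $(-u,u_1-u]$;
- the two words have the same breaks in $(u_1,\ell-u)$;
- the word $v$ has no break in $(u_1-u,u_1]$.

Only one residue of $v$ remains. But both remaining residues of $w$ are breaks, because $w(u)=w_1(0)\ne w(0)$ and $w(\ell-u)=w_2(0)\ne w(0)$. This is a contradiction. ∎

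## 6. Exceptional relators

**Definition 6.1.** A cyclically reduced word is *special* if it has a cyclic permutation $x^{e_0}Q\cdots x^{e_{n-1}}Q$, where $n\ge2$, $x$ is a letter, $Q$ is a palindrome, and one of the following holds.

- *Type 3.* The letter $x$ has order three, $n$ is odd, and $e_i=\pm1$. The indices with $e_i=1$ form an arithmetic progression modulo $n$, with $(n+1)/2$ terms and difference prime to $n$.
- *Type 4.* The letter $x$ has order four, $e_0=1$, and all other $e_i$ equal $2$.

The next lemma is a variant of one in [CH, §2].

**Lemma 6.2.** *Let $v$ have period $g$, with $v(-d)=v(d)^{-1}$ for $d\not\equiv0$. Let $\theta$ have order $n\ge2$ modulo $g$. Suppose that $v(d+\theta)=v(d)$ for all residues $d\not\equiv0,-\theta$, with at most one exception. Then $v$ reads one fixed palindrome between consecutive multiples of $g/n$.*

*If there is no exception, $v(\theta),v(2\theta),\dots,v((n-1)\theta)$ are all the same involution. Otherwise $n$ is odd, the first half of this sequence equals $v(\theta)$, and the second half equals $v(\theta)^{-1}$.*

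*Proof.* Going round a non-trivial coset of $\langle\theta\rangle$, the letter cannot change exactly once, so it is constant. Together with the symmetry, this gives the first statement. The displayed sequence changes value at most once and is inverted by reversal, which gives the rest. ∎

Let $xQ$ be cyclically reduced of length $g$, with $Q$ a palindrome and $x$ of order $q\in\{3,4\}$. Put $K=\langle x\rangle*\langle Q\rangle$. Its minimal subtree $T_K$ is a subdivided $q$-valent tree. Each *long edge* has length $g$ and reads $Q$, and paths turn by powers of $x$ at the branch points. A *piece* is a path in $T_K\cap hT_K$ with $h\notin K$, or a translate of such a path.

**Lemma 6.3.** *If some piece is longer than $g$, then $q=4$ and $xQ$ is special of type 4. If $q=3$ and some piece has length $g$, then $xQ$ is special of type 3.*

*Proof.* Let $v$ be the periodic word on $xQ$, with $v(0)=x$. Along the piece, the branch points of the two trees lie at $0$ and $-\theta$ modulo $g$. Here $\theta\not\equiv0$, since $K$ is transitive on directed long edges and $H$ acts freely on edges.

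At the other interior vertices we have $v(d+\theta)=v(d)$. A piece of length at least $g$ has a branch point of one of the trees in its interior, so $v(\theta)\in\langle x\rangle$. Apply Lemma 6.2. ∎

**Lemma 6.4.** *Let $r=xP$, with $x$ of order three and $P$ a palindrome, and let $K=\langle x,P\rangle$. For at least one sign $\epsilon$, no piece turns by $x^\epsilon$ at a branch point of $T_K$ and then continues for $\ell/2$ edges.*

*Proof.* Let $v$ be the periodic word on $r$, with $v(0)=x$. Such a piece gives $\theta$ with $0<|\theta|<\ell/2$ and $v(\theta)=x^\epsilon$, such that $v(d+\theta)=v(d)$ for $0<d<\ell/2$, $d\ne-\theta$. The value $\ell/2$ is excluded because $v(\ell/2)$ is an involution.

If $\theta>0$, symmetry shows that all of $P$ has period $\theta$. If $\theta=-c<0$, then $Q=v(0,c)$ is a palindrome and $v(0,\ell/2)$ is a prefix of $(Qx^{-\epsilon})^\infty$.

Let $\eta$ count the letters $x$ minus the letters $x^{-1}$. If a palindrome has period $c$ and at least $c$ letters, then $\eta$ vanishes on a period, since its first and last periods are mutually inverse. Hence a palindromic subword of $(Qx^{\pm1})^\infty$ has fewer than $c$ letters.

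Suppose that both signs occur, with shifts $\theta$ and $\theta'$. If both shifts are positive, then $v(\theta)=v(\theta+\theta')=v(\theta')$, which is false. If both are negative, the longer of the two palindromes $Q$ contradicts the preceding paragraph.

So we may suppose that $\theta>0$ and $\theta'=-c$. Then $v(\theta)=v(c)=z$, where $z=x^{\pm1}$. Choose the sign of $\eta$ so that $\eta(z)=1$. Then $\eta$ is $0$ on the first $\theta$ letters of $P$ and $1$ on the first $c$, so $\theta\ne c$. If $\theta<c$, then $v(c)=v(c-\theta)=v(\theta)^{-1}$, which is false. Thus $u=\theta-c>0$.

Let $\pi$ be the $\theta$-periodic extension of $P$. It satisfies $\pi(\ell-d)=\pi(d)^{-1}$, and $\pi[0,\theta]$ is a prefix of $(zQ)^\infty$. If $\ell_0$ is the residue of $\ell$ modulo $\theta$, then $\pi[0,\ell_0]$ and $\pi[\ell_0,\theta]$ are palindromes. Hence $\theta<2c$. A period of $\pi$ is therefore $zQz\beta$, where $\beta$ is the prefix of $Q$ with $u-1$ letters. Also $\eta(\beta)=-2$.

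Sum $\eta^3$ over the $\theta$ cyclic subwords of this period having $u$ letters. The sum is zero by the symmetry of $\pi$. We compute it in three parts.

- The subwords of $Q$ contribute zero.
- The $u$ subwords of $\beta z\beta$ contribute $-u$.
- The $u$ subwords of $\beta^{-1}z\beta$ have values $1+t_i$, where the $t_i$ are distributed symmetrically about zero and include $\pm2$. They contribute $u+3\sum t_i^2$.

The total is positive, a contradiction. ∎

In the situation of Lemma 6.4, let $K_0$ be the normal closure of $r^m$ in $K$. For $m=4$ or $5$, the group $K/K_0$ is $S_4$ or $A_5$, and $T_K/K_0$ is the edge graph of a cube or dodecahedron. Every non-trivial normal subgroup of $K/K_0$ contains a non-trivial power of $r$. By (H), therefore,
$$K\cap N=K_0.\tag{6.1}$$

The next two lemmas treat the groups underlying special relators. For the connection between such groups and 3-orbifolds, compare [JR].

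**Lemma 6.5.** *Let $H=\langle x\mid x^3\rangle*\langle y\mid y^2\rangle$, let $r$ be special of type 3 with $Q=y$, and let $m\in\{4,5\}$. Then $G$ is hyperbolic or virtually abelian.*

*Proof.* The two ends of the progression give two cyclic permutations $xP_1$ and $xP_2$ of $r$, with $P_i$ palindromes. Attach a disc to $T/N$ along the image of each axis. The resulting complex is simply connected. By (6.1), the translates of the trees of $\langle x,P_1\rangle$ and $\langle x,P_2\rangle$ give two families of polyhedral spheres. Attach a ball along each. Every disc is a face of one ball from each family.

The $2n$ axes through a directed edge correspond to the progressions of the given difference with $(n\pm1)/2$ terms, by recording the positions of $x$. Two are adjacent in a ball exactly when the progressions differ by an end term. They thus form a single cycle, so edge links are circles.

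The link of a trivalent vertex is a connected closed surface with $3$ vertices and $3n$ edges. It has two triangular faces, one from each family, and hence $3n-3$ bigons. Its Euler characteristic is $2$. The link of a bivalent vertex is the suspension of a circle.

So $G$ acts properly and cocompactly on a simply connected 3-manifold. It preserves orientation, since $x$ and $y$ act as rotations of balls.

The group $G$ has no non-trivial splitting. Indeed, if $x$ and $y$ had disjoint fixed sets in a tree then, having prime orders, they would generate their free product.

By geometrization [BLP, KL], a closed orientable good 3-orbifold whose group does not split is geometric. Here there is a point group $S_4$ or $A_5$ acting irreducibly, so the geometry is spherical, Euclidean or hyperbolic. ∎

**Lemma 6.6.** *The groups $G_n$ are tame.*

*Proof.* Put $z=x^2$, $P=y(zy)^{n-1}$ and $\omega=zP=(zy)^n$. Then $G_n=V_1*_CV_2$, where
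$$V_1=\langle y,z\mid y^2,z^2\rangle,\qquad V_2=\langle x,P\mid x^4,P^2,(xP)^4\rangle,\qquad C=\langle z,P\rangle\cong D_\infty.$$
Both factors are virtually abelian. If $\omega^i$ and $\omega^j$ are conjugate, then $j=\pm i$. This holds in each factor, and hence in the amalgam.

Use the generating set $V_1\sqcup V_2$, whose Cayley graph is quasi-isometric to a tree. Every element is conjugate into a factor or to a cyclically reduced word with geodesic powers. Lemma 4.4 holds by the conjugacy theorem for amalgams, since conjugate powers of $\omega$ are conjugate in $C$, and the other elements of $C$ form two classes.

Steps 1 and 2 of Section 4 therefore apply. Regard the labels of the boundedly many interior edges as Presburger unknowns. For a face of bounded perimeter, the condition of reading $1$ is Presburger, by the normal form theorem.

From a face with two long blocks, the same theorem lets us cut off two bounded faces and leave a relation $U^{-k}cV^k=c'$. Here $U,V$ belong to a computable finite set of cyclically reduced words of equal length, and $U^{-j}cV^j\in C$ for $0\le j\le k$. So it suffices to define the relation $\phi^k(c)=c'$, where $\phi(c)=U^{-1}cV$ is regarded as a partial injection of $C$.

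The graph of $\phi$ is effectively Presburger, and the case of finite domain is immediate. If the domain is infinite, we can find $b>0$ with $U^{-1}\omega^bU=\omega^{\pm b}$. Then $\phi(\omega^bc)=\omega^{\pm b}\phi(c)$. Each of the finitely many cosets $\langle\omega^b\rangle c$ either leaves the domain after boundedly many steps, or is preserved by a bounded even power of $\phi$, which acts on it as a translation. The relation is therefore effectively Presburger. ∎

## 7. Flat configurations

In this section $r$ is not conjugate to $r^{-1}$.

**Proposition 7.1.** *Suppose that $r$ is not special. Then no extremal tripod has a leg of length $\ell$. Two extremal tripods with the same centre and two axes in common are equal.*

*Proof.* Suppose that $s_3=\ell$, and put $x=v(0)$. By (5.2), $w$ differs from $v$ exactly at the residues $0$ and $s_2$, and $w(0)=x^2$. The word $v$ is symmetric except at $0$. Hence, whichever way $L_0$ is directed, there is $\theta\not\equiv0$ such that $w(d)=v(d+\theta)$ for $d\not\equiv-\theta$, and $w(-\theta)=x^{\pm1}$.

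Lemma 6.2 applies, with $v(\theta)=x^2$. If there is no exception, $r$ is special of type 4. Otherwise $s_2\not\equiv-\theta$, so $x^{\pm1}=v(-\theta)=x^{-2}$, and $r$ is special of type 3. This proves the first statement.

Now take two extremal tripods at $o$ with two axes in common.

*Case A: the common leg is parallel.* Both tripods are of kind II. Replacing $r$ by $r^{-1}$ if necessary, assume that the leg ends at $o$. It is then the leg $X$ of each tripod.

In any tripod of kind II, let $c$ and $b$ be the letters of $L_1$ at the beginning and end of $Z$. Read in this direction, $L_1$ and $L_2$ leave $Z$ by the distinct letters $b$ and $c^{-1}$. Let $M$ and $M'$ be the greatest shifts of $r^\infty$ and $(r^{-1})^\infty$.

The leg $Z$ contains a top edge of $L_1$. Applying Proposition 5.1 to $r^{-1}$, it also contains a top edge of the reverse of $L_2$. Comparing the words read from these edges gives
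$$b>c^{-1}\iff M>M'.$$
This holds for every order on the letters. So the pair $(b,c)$ is the same for all tripods of kind II.

The two common axes have different letters at $o$, so the same one plays the role of $L_1$ in both tripods. If the palindromic legs on it were $[0,s]$ and $[0,s']$ with $s<s'$, the word on the first would recur after a shift by $s'-s$. That leg would then lie in a parallel overlap, contrary to (5.1). So these legs coincide, and they determine the same axis $L_2$.

*Case B: the common leg is palindromic.* Call it $Z$, and let $L_1$ be the axis leaving $o$ along $Z$. Let the remaining axes $L_0,L_0'$ read $w,w'$, with legs $Y$ of lengths $y,y'$. Then $w(0)=w'(0)$, and (5.2) holds with $u_1=y-u$ and $u_1=y'-u$ respectively.

If $y=y'$ the axes coincide. So suppose that $0<u<y<y'<\ell$, and put $t=y'-y$. We first note that it is impossible to have
$$w'(d+t)=w(d)\quad\text{for all }d.\tag{7.1}$$
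Indeed, taking $d=u$ and $d=\ell-u-t$, and using (5.2), would give
$$v(0)=v(t)=v(\ell-u-t)^{-1}=v(\ell-u)^{-1}.$$
This contradicts the maximality of $Z$.

*Subcase B1: both tripods are of kind I.* Then $w(d)=w_2(y-d)^{-1}$ and $w'(d)=w_2(y'-d)^{-1}$, which gives (7.1).

*Subcase B2: the kinds differ.* Replacing $r$ by $r^{-1}$ interchanges $X$ and $Y$, so we may assume that $L_0$ gives kind I. Let $\sigma$ be the involution reversing $Y$. At the far end of $Y$ there is the tripod $(L_2,L_0,\sigma L_1)$, of kind I.

Replace $L_2$ by $L_0'$ in this tripod. The legs remain opposite, and their lengths become $y+s_1-t$, $t$ and $s_3$. This is a second extremal tripod of kind I on $L_0$ and $\sigma L_1$, contrary to B1.

*Subcase B3: both tripods are of kind II.* Order the letters so that $w(0)>v(0)$. By (5.3), $v$ has a top edge in $[0,y-u]$, and $w'$ has one in $[y',\ell]$. Modulo $\ell$, the words $w$ and $w'$ differ only in $[y,y'-u]$. By (5.1), $w$ has a top edge in that interval.

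Define a word $\hat v$ of period $\ell+u$ by $\hat v(0)=w(0)$ and $\hat v(d)=v(d-u)$ for $0<d<\ell+u$. Put
$$j_0=0,\qquad j_1=y,\qquad j_2=y',\qquad j_{i+3}=j_i+\ell+u.$$
By (5.2), on $(j_i,j_{i+3})$ the word $\hat v(d)$ agrees with $v(d-u)$, $w(d-u)$, $w'(d-u)$ for $i=0,1,2$ respectively. In each case agreement fails at $j_{i+3}$. The corresponding top edge ends at a vertex $p_i\in(j_i,j_{i+1}]$. Extend the $p_i$ periodically, and put
$$n_i=j_{i+3}-p_i,\qquad\delta_i=p_{i+1}-p_i.$$
Then $\delta_i>0$ and $n_i\ge\delta_i+\delta_{i+1}$.

Write $M=M(0)M(1)\cdots$ for the greatest shift of $r^\infty$. Reading $\hat v$ from $p_i$ and from $p_{i+1}$ shows that $M(k)=M(k-\delta_i)$ for $\delta_i\le k<n_i$, and that this fails at $k=n_i$. If $n_{i+1}>n_i$, then
$$M(n_i)=M(n_i-\delta_{i+1})=M(n_i-\delta_{i+1}-\delta_i)=M(n_i-\delta_i),$$
a contradiction. So $n_0\ge n_1\ge n_2\ge n_0$. Hence $p_2-p_1=t$, which again gives (7.1). ∎

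For the rest of this section assume that $r$ is not special if $m=4$.

A *wheel* is a cyclic sequence of $d\ge3$ axes through a vertex $o$, in which each axis overlaps its two neighbours in segments ending at $o$, one on each side of $o$. It is *flat* if the lengths of these $d$ overlaps sum to $(d/2-1)m\ell$.

By Proposition 5.1, the flat wheels are as follows:

- for $m=4$, the extremal tripods, and the wheels with four overlaps of length $\ell$;
- for $m=6$, the tripods with three legs of length $\ell$.

There are none for other $m$. An overlap of length $\ell$ on one axis determines the other axis. With Proposition 7.1, this shows that a flat wheel is determined by its centre and two consecutive axes.

A *flag* is a triple $f=(L,L',o)$, where $o$ is an end of the overlap $L\cap L'$. The group $H$ acts freely on flags, with finitely many orbits. There are three moves:

- $\iota_0$ changes the end $o$;
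- $\iota_2$ interchanges $L$ and $L'$;
- if $f$ belongs to a flat wheel, $\iota_1$ replaces $L'$ by the other neighbour of $L$.

Let $r_L$ be the conjugate of $r$ with axis $L$. Call $f$ *good* if $\iota_1f$ is defined and $(\iota_1\iota_0)^jf=r_L^{\pm m}f$ for some $j=j(f)\ge1$. A *flat* is a class of flags, connected under the moves, all of whose members are good. Its *graph* consists of one copy of each of its overlaps, joined at the centres of its wheels. This graph is locally finite and maps to $T$.

**Lemma 7.2.** *The image in $G$ of the stabiliser of a flat is finitely generated and virtually abelian. A flag that is not in a flat is a bounded number of moves from a flag that is not good.*

*Proof.* A shortest sequence of moves to a flag that is not good meets each $H$-orbit at most once. This proves the second statement.

For the first, take one triangle for each of the finitely many orbits of flags of the flat under its stabiliser. Glue sides according to the moves, with a mirror where a move fixes an orbit. Give the triangle of $f$ the formal angles $\pi/2$, $\pi/d(f)$ and $\pi/j(f)$, where $d(f)$ is the size of its wheel. This defines a closed 2-orbifold.

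Closed sequences of moves in the quotient map onto the stabiliser. The orbifold relations $(\iota_0\iota_2)^2$, $(\iota_1\iota_2)^d$ and $(\iota_1\iota_0)^j$ map into $N$. So the orbifold group maps onto the image in $G$.

Let $s(f)$ be the length of the overlap of $f$. Averaging first along axes and then around wheels gives
$$\sum_f\frac1{j(f)}=\sum_f\frac{s(f)}{m\ell}=\sum_f\Bigl(\frac12-\frac1{d(f)}\Bigr).$$
The orbifold therefore has Euler characteristic zero, and its group is virtually $\mathbb Z^2$. ∎

## 8. Curvature

After conjugating $r$, we choose a subgroup $K\ni r$ and a subtree $T_K$, according to the first of the following cases that applies.

(a) The word $r$ is conjugate to $r^{-1}$. Let $T_K$ be its axis and $K$ the infinite dihedral stabiliser.

(b) The word $r$ is special of type 3 and $m\le5$, or special of type 4 and $m=4$. Let $K=\langle x,Q\rangle$, with $Q$ as short as possible.

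(c) We have $m\le5$ and $r=xP$, with $x$ of order three and $P$ a palindrome. Let $K=\langle x,P\rangle$.

(d) In all remaining cases, let $K=\langle r\rangle$ and let $T_K$ be the axis.

Let $K_0$ be the normal closure of $r^m$ in $K$. By (H), $N$ acts freely on $T$.

A *cell* is a polygon whose boundary runs round a reduced closed path in a translate of $T_K/K_0$, and so maps to $T/N$. In case (d) we allow only paths of length $m\ell$. Cells play the role of the cliques of Howie and Shwartz [HS]. Every closed path in $T/N$ bounds a van Kampen diagram made of cells, and we choose one with the fewest cells. When an interior edge is lifted to $T$, each of its two sides determines a translate of $T_K$.

In case (b), pieces are no longer than a long edge, by Lemma 6.3 and the choice of $Q$. The spelling theorem of Howie and Kopteva [HK], quoted in [CH, §3], implies the following. In a generalised triangle group with relator $W^m$, where $W$ has $2n$ syllables, a cyclically reduced relation involving both generators has at least $2(n(m-1)+1)$ syllables. So in case (b) every cell has at least seven long edges.

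**Lemma 8.1.** *We have $K\cap N=K_0$, and the two translates at an interior edge of a minimal diagram are different.*

*Proof.* Suppose that the translates agree. If the two cells are distinct, deleting the edge and folding replaces them by at most one cell.

If they are the same cell, it encloses a smaller diagram whose boundary comes from an element of $K\cap N$. When this element lies in $K_0$, the cell and the enclosed diagram can be replaced by at most one cell. This situation does not arise in case (d), where a cell follows its axis in one direction. So the second statement follows from the first.

In cases (a), (c) and (d), the first statement follows from (H) and (6.1). In case (b), take a diagram with the fewest cells for a cyclically reduced element of $(K\cap N)\setminus K_0$. By minimality none of the reductions above is possible, even when the outer region is counted as a cell. We obtain a map on the sphere in which every face but one has at least seven sides. This contradicts Euler's formula. ∎

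We may treat the maximal non-singular subdiscs of a diagram separately. So let $D$ be a minimal disc with boundary length $b$. Its *nodes* are all the boundary vertices and the interior vertices of valence at least three. Its *sides* are the paths between consecutive nodes. Every side has length at most $\ell$.

We divide the cells into *ordinary* and *large* ones.

In cases (a) and (b), all cells are large and have at least seven sides. In case (a) this is because every overlap may be regarded as parallel, so that (5.1) forces at least $2m$ sides. In case (d) all cells are ordinary.

In case (c), pieces are shorter than a long edge, by Lemma 6.3. A reduced closed path on the cube or dodecahedron bounds a face, or has at least eight edges, or is a hexagon on the cube. Such a hexagon either bounds two adjacent faces or turns alternately left and right.

Cut each cell bounding two faces of the cube into those faces, and call the faces ordinary. No trivalent node now has all three of its cells in the same translate. Call the remaining cells large.

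These large cells have at least nine sides. This is clear if there are at least eight long edges. On an alternating hexagon, three disjoint long edges are entered from both ends by the turn $x^\epsilon$ of Lemma 6.4. Each of these carries two nodes, counting its ends. Each of the other three long edges has a node in its interior.

Now let every cell distribute weight $1$ among its corners. A large cell does so equally. An ordinary cell gives $(s+s')/(2m\ell)$ to a corner between sides of lengths $s$ and $s'$. Every corner has weight at most $1/4$. For a node of valence $d$, put
$$\kappa=1-\frac d2+\sum(\text{weights of its corners}).$$
By Euler's formula, $\sum\kappa=1$.

**Lemma 8.2.** *There is $\varepsilon>0$, independent of $D$, such that each interior node either satisfies $\kappa\le-\varepsilon d$ or is flat, in the following sense: $\kappa=0$, its cells are ordinary, and its sides lift to the full overlaps of a flat wheel.*

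*Proof.* In cases (a) and (b) we have $\kappa\le1-d/2+d/7\le-d/42$. So assume case (c) or (d). If $d\ge5$, then $\kappa\le1-d/4\le-d/20$.

If $d\le4$ and all corners are ordinary, then
$$\kappa=1-\frac d2+\frac{\sum s_i}{m\ell},$$
which takes finitely many values. For $m\le5$, no node gives the exceptional tripod of Proposition 5.1. Indeed, that tripod can occur only in case (c), where its three axes lie in one translate. Hence $\kappa\le0$, with equality only at a flat node.

Suppose that some corner is large, so of weight at most $1/9$. If $d=4$, then $\kappa\le-1+3/4+1/9<0$. If $d=3$ and at least two corners are large, then $\kappa\le-1/2+1/4+2/9<0$.

There remains a trivalent node with exactly one large corner, between sides of lengths $s_1,s_2<\ell$. We claim that
$$s_1+s_2+2s_3\le3\ell.$$
If the path formed by these two sides has at most one branch point in its interior, it lies on an axis. The claim then follows from Proposition 5.1 and $s_3\le\ell$.

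Otherwise it has one branch point on each side, at distances $d_1,d_2$ from the node, with $d_1+d_2=\ell$. Truncating at either branch point gives a path on an axis. Proposition 5.1 now gives $s_1+d_2+s_3\le2\ell$ and $d_1+s_2+s_3\le2\ell$. Adding these proves the claim.

Thus $\kappa\le-1/2+3/8+1/9=-1/72$. ∎

## 9. Isoperimetry and the proof of Theorem 3.3

We use the following criterion. Suppose that a countable group acts cocompactly, with finite edge stabilisers, on a simply connected 2-complex satisfying a linear isoperimetric inequality. Then it is hyperbolic relative to representatives of the vertex stabilisers. See [Bo, MP], and [Hr] for agreement with Osin's definition. Finite peripheral subgroups may be added or omitted.

Take the disjoint union of the translates of $T_K$, in cases (a)–(c), and of the graphs of the flats, in cases (c) and (d). Let $\mathcal Y$ be its quotient by $N$. It maps equivariantly to $T/N$.

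Form a complex $\mathcal X$ from $T/N$ by attaching a disc along the image of each axis and a cone over each component of $\mathcal Y$. This complex is simply connected, and $G$ acts on it cocompactly. Edge stabilisers are finite, because the graphs we coned off are locally finite and $H$ acts freely on their edges.

Consider a disc $D$ as in Section 8, and count its boundary nodes as non-flat. A boundary node has $d-1$ corners, so its curvature is at most $(3-d)/4$. Since $\sum\kappa=1$, Lemma 8.2 shows that the sum of the valences of all non-flat nodes is $O(b)$. In particular, the large cells have total perimeter $O(b)$.

Call a side *regular* if both its ends are flat nodes and its flags belong to a flat. Suppose that all nodes within a sufficiently large fixed distance of a side are flat. By the uniqueness of flat wheels, any bounded sequence of moves can be followed inside $D$. Every flag so reached is good, as one sees by going round its cell. By Lemma 7.2, the side is regular.

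Flat nodes have valence at most four, so only $O(b)$ sides are irregular. Call a cell regular if all its sides are. The irregular cells then have total perimeter $O(b)$.

Glue the regular cells along their common sides. The 1-skeleton of each resulting region lifts to $\mathcal Y$. Every side on the frontier of a region belongs to an irregular cell, so the frontiers have total length $O(b)$.

Replace each outermost region, together with everything it encloses, by the cone on its outer boundary. Fill each remaining large cell by a cone, and each remaining ordinary cell by a disc. A cone on a loop of length $k$ has $k$ triangles, so this filling in $\mathcal X$ has area $O(b)$.

Hence $G$ is hyperbolic relative to $A$, $B$, the group $K/K_0$, and finitely many images of stabilisers of flats. The last are virtually abelian by Lemma 7.2. The group $K/K_0$ is finite except in case (b). There it is hyperbolic or virtually abelian by Lemma 6.5, or is one of the groups $G_n$. All of these are tame, by Section 2, Theorem 3.2 and Lemma 6.6. This proves Theorem 3.3. ∎
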